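\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\Edb}{\mathbb{E}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\newcommand{\Ran}{\operatorname{Ran}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Square function estimates without $R$-boundedness]{$H^\infty$ functional calculus and square function estimates without $R$-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a bounded operator on an arbitrary Banach space. We prove that if $T$ and $T^*$ satisfy square function estimates, then $T$ is a Ritt operator with a bounded $H^\infty$ functional calculus on a Stolz domain. We also find the best angle that can be deduced from the constants in these estimates. The proof shows that the unconditional Ritt condition is equivalent to such a calculus on every Banach space, and it gives a formula of spectral radius type for the optimal domain. This answers a question of Lancien and Le Merdy, as well as two questions of Le Merdy on noncommutative $L^p$-spaces.
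\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex Banach space $X$. For $\gamma\in(0,\frac\pi2)$, the Stolz domain $B_\gamma$ is the interior of the smallest convex set containing $1$ and the disc $\{|z|<\sin\gamma\}$. One says that $T$ has a bounded $H^\infty(B_\gamma)$ functional calculus if
\begin{equation}\label{1Calc}
\norm{\varphi(T)}\lesssim \sup\{|\varphi(z)| : z\in B_\gamma\}
\end{equation}
for all polynomials $\varphi$. Such an operator is necessarily a Ritt operator, meaning that the sequences $(T^n)_n$ and $(n(T^n-T^{n-1}))_n$ are bounded. If they are $R$-bounded, $T$ is called $R$-Ritt. The problem considered here is to recognize (\ref{1Calc}), and an admissible angle $\gamma$, from the behaviour of the differences $T^k-T^{k-1}$.

Let $(\eta_k)_{k\geq1}$ be independent random variables, uniformly distributed on the unit circle. For $a>0$ and $x\in X$, consider the square function
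\begin{equation}\label{1SF}
\norm{x}_{T,a}=\sup_{n\geq 1}\Bigl(\Edb\Bignorm{\sum_{k=1}^n k^{a-\frac12}\eta_k\,T^{k-1}(I-T)^ax}^2\Bigr)^{\frac12}.
\end{equation}
When $a$ is not an integer, $T$ is assumed to be power bounded. Using Rademacher variables would change (\ref{1SF}) by a factor of at most $2$. On $L^p(\Omega)$ with $p<\infty$, $\norm{x}_{T,1}$ is equivalent to
\begin{equation}\label{1SFLp}
\Bignorm{\Bigl(\sum_{k\geq1}k\,|T^kx-T^{k-1}x|^2\Bigr)^{\frac12}}_{L^p}.
\end{equation}

Le Merdy \cite[Thm. 1.1]{LM1} proved that a Ritt operator on $L^p(\Omega)$, $1<p<\infty$, satisfies (\ref{1Calc}) for some $\gamma$ if and only if $\norm{x}_{T,1}\lesssim\norm{x}$ and $\norm{y}_{T^*,1}\lesssim\norm{y}$. On a general space he obtained the `if' part for $R$-Ritt operators \cite[Thm. 7.3]{LM1}. He showed that the $R$-Ritt property follows from the two estimates on reflexive spaces with Pisier's property $(\alpha)$, and asked whether it does on noncommutative $L^p$-spaces \cite[Rem. 5.5]{LM1}. Haak \cite{Haak} later treated square functions of higher order, again under property $(\alpha)$. Our first result removes these restrictions and adds the optimal angle, which is new on $L^p(\Omega)$ as well.

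\begin{theorem}\label{1Main}
Let $T$ be a bounded operator on an arbitrary Banach space $X$.
\begin{enumerate}
\item[(1)] Assume that
$$
\norm{x}_{T,1}\leq C\norm{x}\qquad\hbox{and}\qquad\norm{y}_{T^*,1}\leq C_*\norm{y}
$$
for $x\in X$ and $y\in X^*$. Then $T$ is a Ritt operator, and it has a bounded $H^\infty(B_\gamma)$ functional calculus for every $\gamma\in(0,\frac\pi2)$ such that
$$
2\sqrt{CC_*}\,\cos\gamma<1.
$$
The constant $2$ cannot be lowered, even on Hilbert space.
\item[(2)] Let $a,b>0$ and let $T$ be power bounded. If $\norm{x}_{T,a}\lesssim\norm{x}$ and $\norm{y}_{T^*,b}\lesssim\norm{y}$, then $T$ has a bounded $H^\infty(B_\gamma)$ functional calculus for some $\gamma\in(0,\frac\pi2)$. The converse holds if $X$ and $X^*$ have finite cotype.
\end{enumerate}
\end{theorem}

The converse in (2) comes from \cite{LM1} and is included for completeness. The other assertions will be derived from a characterization which needs no geometric hypothesis in either direction. For $a>0$, define $c_k(a)$ by
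$$
(1-z)^{-a}=\sum_{k\geq0}c_k(a)z^k,\qquad\hbox{so that}\qquad c_k(a)=\frac{\Gamma(k+a)}{\Gamma(a)\,k!}\approx (k+1)^{a-1}.
$$
Let $K_a(T)$ be the least $K\in[1,\infty]$ for which the weak estimate
\begin{equation}\label{1Weak}
\sum_{k\geq0}c_k(a)\,\bigl|\langle T^k(I-T)^ax,y\rangle\bigr|\leq K\norm{x}\norm{y},\qquad x\in X,\ y\in X^*,
\end{equation}
holds. For $\kappa>1$, put
$$
S_\kappa=\{z\in\Cdb : |1-z|<\kappa(1-|z|)\}.
$$
Let $\kappa(T)\in[1,\infty]$ be the infimum of all $\kappa>1$ such that (\ref{1Calc}) holds with $S_\kappa$ in place of $B_\gamma$.

\begin{theorem}\label{1Radius}
Let $T$ be a power bounded operator on an arbitrary Banach space. For every $a>0$, the constant $K_a(T)$ is finite if and only if $T$ has a bounded $H^\infty(B_\gamma)$ functional calculus for some $\gamma\in(0,\frac\pi2)$. Moreover,
$$
\kappa(T)=\inf_{a>0}K_a(T)^{\frac1a}=\lim_{a\to\infty}K_a(T)^{\frac1a}.
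$$
\end{theorem}

For $a=1$, (\ref{1Weak}) is the unconditional Ritt condition of Kalton and Portal \cite{KP}, who related it to square functions on Hilbert space. Lancien and Le Merdy \cite{LL} showed that (\ref{1Calc}) implies this condition. They proved the converse for $R$-Ritt operators and left the general case open. It is settled by the following.

\begin{corollary}\label{1Unc}
Let $T$ be a bounded operator on a Banach space and let $K\geq1$. Assume that
$$
\Bignorm{\sum_{k\geq1}b_k(T^k-T^{k-1})}\leq K\sup_k|b_k|
$$
for all finite complex sequences $(b_k)$. Then $T$ has a bounded $H^\infty(B_\gamma)$ functional calculus whenever $\arccos(1/K)<\gamma<\frac\pi2$. The angle $\arccos(1/K)$ is optimal.
\end{corollary}

The difficulty in these statements is the reduction of an angle. Put $A=I-T$. By the work of Cowling, Doust, McIntosh and Yagi \cite{CDMY}, weak estimates for the semigroup $(e^{-tA})$ give a calculus for $A$ on sectors of half-angle larger than $\frac\pi2$. Resolvent bounds alone do not allow one to shrink such a sector, by the examples of \cite{K,LL}. The earlier results pass below $\frac\pi2$ by means of $R$-boundedness; see \cite[Prop. 5.1]{KW}, \cite{LM1,LL,Haak}, and \cite{LM2,HH} for semigroups.

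We use the imaginary powers instead. Writing $A^{is}$ as a multiplier of Laplace transform type, as in Stein \cite{S}, one gets from (\ref{1Weak}) that
$$
\norm{A^{is}}\leq \frac{K\,\Gamma(a)}{|\Gamma(a-is)|}\approx |s|^{\frac12-a}e^{\frac\pi2|s|},\qquad |s|\geq1,
$$
on the closure of the range of $A$. If $a>\frac12$, the right-hand side is $o(e^{\frac\pi2|s|})$. Since $(A^{is})$ is a group, this polynomial gain forces its exponential type to be less than $\frac\pi2$. To reach all $a>0$ and the optimal angle, we apply the weak estimate to arbitrary Laurent polynomials in $A^{i\tau}$, use the spectral mapping theorem, and let $\tau\to0$.

Section 2 collects background. Section 3 contains the main argument, carried out for bounded semigroups. In Section 4 we transfer it to single operators and prove Theorem \ref{1Radius}, and in Section 5 we turn to square functions. Section 6 shows that the angles are optimal and treats noncommutative $L^p$-spaces, including the question on analytic semigroups raised in \cite[Sect. 4.3]{LM2}.

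Throughout, the pairing between $X$ and $X^*$ is bilinear, $R(\lambda,T)=(\lambda-T)^{-1}$, and $\norm{f}_{\infty,\mathcal O}$ is the supremum of $|f|$ on $\mathcal O$. We write $\lesssim$ for an inequality up to a constant and $\approx$ for a two-sided one. The Fourier transform is $\widehat F(s)=\int_\Rdb F(u)e^{-isu}\,du$. Statements from \cite{LM1} are numbered as in its arXiv version.

\section{Stolz domains and functional calculus}

We first compare the two families of Stolz domains.

\begin{lemma}\label{2Geom}
Let $\kappa>1$ and $\gamma=\arccos(1/\kappa)$. Then
\begin{equation}\label{2Polar}
1-S_\kappa=\{re^{i\phi} : |\phi|<\gamma,\ 0<r<\rho(\phi)\},\qquad \rho(\phi)=\frac{2(\cos\phi-\kappa^{-1})}{1-\kappa^{-2}}.
\end{equation}
Moreover $S_\kappa\subset B_\gamma\subset S_{\kappa'}$, where $\kappa'=(1+\sin\gamma)/(1-\sin\gamma)$.
\end{lemma}

\begin{proof}
The point $z=1-re^{i\phi}$ lies in $S_\kappa$ exactly when $|1-re^{i\phi}|<1-r/\kappa$. Squaring gives (\ref{2Polar}), because $\rho\leq 2\kappa/(\kappa+1)<\kappa$.

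Let $z$ be such a point. The two tangents from $1$ to the circle $|z|=\sin\gamma$ have length $\cos\gamma$, so $z\in B_\gamma$ if $r<\cos\gamma$. Otherwise $|z|<1-r/\kappa\leq\sin^2\gamma$, and again $z\in B_\gamma$.

Finally, any $z\in B_\gamma$ has the form $t+(1-t)w$ with $0\leq t<1$ and $|w|<\sin\gamma$. Then $|1-z|\leq(1-t)(1+\sin\gamma)$ and $1-|z|>(1-t)(1-\sin\gamma)$.
\end{proof}

\begin{lemma}\label{2Kappa}
We have $\kappa(T)<\infty$ if and only if (\ref{1Calc}) holds for some $\gamma$. If $\gamma\in(0,\frac\pi2)$ and $\kappa(T)\cos\gamma<1$, then $T$ is a Ritt operator with a bounded $H^\infty(B_\gamma)$ functional calculus.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{2Geom}. If $\kappa(T)\cos\gamma<1$, the same lemma gives (\ref{1Calc}) on $B_\beta$ for some $\beta<\gamma$, hence on $B_\gamma$. For $\lambda\notin\overline{B_\beta}$, approximate $(\lambda-z)^{-1}$ by polynomials, uniformly on $\overline{B_\beta}$. This shows that $\lambda\notin\sigma(T)$ and $\norm{R(\lambda,T)}\lesssim\operatorname{dist}(\lambda,B_\beta)^{-1}$. Thus $(\lambda-1)R(\lambda,T)$ is bounded outside $\overline{B_{\beta'}}$ for each $\beta'>\beta$. By \cite[Lem. 2.1]{LM1}, $T$ is a Ritt operator of type $\beta$.
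\end{proof}

For Ritt operators of type less than $\gamma$, (\ref{1Calc}) is equivalent to the definition by Cauchy integrals used in \cite{LM1}; see \cite[Prop. 2.5]{LM1}.

We next recall some facts on sectorial operators, for which we refer to \cite[Chapters 2--5]{Ha}. Let $\Sigma_\theta=\{z\neq0:|\arg z|<\theta\}$. A closed, densely defined operator $A$ is sectorial of type $\omega<\pi$ if $\sigma(A)\subset\overline{\Sigma_\omega}$ and $zR(z,A)$ is bounded outside every larger closed sector. The negative generator of a bounded $C_0$-semigroup is sectorial of type $\frac\pi2$.

Let $H_0^\infty(\Sigma_\theta)$ consist of the holomorphic functions on $\Sigma_\theta$ which are dominated by a multiple of $\min\{|z|,|z|^{-1}\}^\delta$ for some $\delta>0$. For such an $f$ and $\omega<\nu<\theta$, one sets
\begin{equation}\label{2Cauchy}
f(A)=\frac1{2\pi i}\int_{\partial\Sigma_\nu}f(z)R(z,A)\,dz.
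\end{equation}
We say that $A$ has a bounded $H^\infty(\Sigma_\theta)$ functional calculus if it is of some type $\omega<\theta$ and $\norm{f(A)}\lesssim\norm{f}_{\infty,\Sigma_\theta}$ on $H_0^\infty(\Sigma_\theta)$.

Suppose that $A$ has dense range. Then it is injective, and $f(A)$ is defined as a closed operator for every bounded holomorphic $f$ on $\Sigma_\theta$. This includes the imaginary powers $A^{is}$. Let $g(z)=z(1+z)^{-2}$ and let $N\geq1$ be an integer. We will use the following.

\begin{enumerate}
\item[(F1)] The space $D_N=\Ran(g(A)^N)$ is dense in $X$, and $f(A)g(A)^N=(fg^N)(A)$ is given by (\ref{2Cauchy}). Hence if $f_n\to f$ pointwise and boundedly on $\Sigma_\theta$, then $f_n(A)x\to f(A)x$ for $x\in D_N$.
\item[(F2)] If $-A$ generates a bounded $C_0$-semigroup $(T_t)$, then for $\varepsilon>0$ and ${\rm Re}\,\zeta>0$,
$$
\int_0^\infty t^{\zeta-1}e^{-\varepsilon t}T_tx\,dt=\Gamma(\zeta)(\varepsilon+A)^{-\zeta}x,\qquad x\in X.
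$$
\item[(F3)] (Pr\"uss--Sohr \cite{PS}.) If the operators $A^{is}$ are bounded and $\norm{A^{is}}\lesssim e^{\mu|s|}$ on $\Rdb$ for some $\mu\in(0,\pi)$, then $A$ is sectorial of type $\mu$.
\end{enumerate}

Finally, let $W$ be the algebra of power series with absolutely summable coefficients. It contains $(1-z)^a$ for $a>0$. If $T$ is power bounded, then $\varphi\mapsto\varphi(T)$ is a bounded homomorphism on $W$, and $\varphi(\sigma(T))\subset\sigma(\varphi(T))$. The resulting operator $(I-T)^a$ is the usual fractional power of the sectorial operator $I-T$.

\section{From weak estimates to $H^\infty$ functional calculus}

This section is devoted to the following theorem. The semigroup is not assumed to be analytic.

\begin{theorem}\label{3Main}
Let $(T_t)_{t\geq0}$ be a bounded $C_0$-semigroup on a Banach space $X$, whose generator $-A$ has dense range. Let $a>0$ and $K\geq1$, and assume that
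\begin{equation}\label{3Weak}
\frac1{\Gamma(a)}\int_0^\infty t^{a-1}\bigl|\langle T_tA^ax,y\rangle\bigr|\,dt\leq K\norm{x}\norm{y},\qquad x\in D(A^a),\ y\in X^*.
\end{equation}
Put $\omega_0=\arccos(K^{-1/a})<\frac\pi2$. Then $A$ has a bounded $H^\infty(\Sigma_\theta)$ functional calculus for every $\theta\in(\omega_0,\pi)$.
\end{theorem}

We keep these assumptions for the whole section, with $X\neq\{0\}$. Fix an integer $N>a$, so that $D_N\subset D(A^a)$. For $x\in D_N$, $y\in X^*$ and $u,s\in\Rdb$, set
$$
w_{x,y}(u)=\frac{e^{au}}{\Gamma(a)}\langle T_{e^u}A^ax,y\rangle\qquad\hbox{and}\qquad h(s)=\frac{\Gamma(a-is)}{\Gamma(a)}.
$$
The function $h$ is smooth and has no zero. By (\ref{3Weak}),
\begin{equation}\label{3L1}
\norm{w_{x,y}}_{L^1(\Rdb)}\leq K\norm{x}\norm{y}.
\end{equation}

\begin{lemma}\label{3Group}
The operators $U(s)=A^{is}$ are bounded and form a $C_0$-group. Moreover,
\begin{equation}\label{3Mellin}
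\widehat{w_{x,y}}(s)=h(s)\langle U(s)x,y\rangle,\qquad s\in\Rdb,\ x\in D_N,\ y\in X^*.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$ and put $f_\varepsilon(z)=z^a(\varepsilon+z)^{-a+is}$ for $\varepsilon>0$. By (F2),
$$
\frac1{\Gamma(a)}\int_0^\infty t^{a-is-1}e^{-\varepsilon t}\langle T_tA^ax,y\rangle\,dt=h(s)\langle f_\varepsilon(A)x,y\rangle.
$$
As $\varepsilon\to0$, the left-hand side tends to $\widehat{w_{x,y}}(s)$, by (\ref{3Weak}) and dominated convergence. The functions $f_\varepsilon$ are uniformly bounded on $\Sigma_{3\pi/4}$ and tend to $z^{is}$. Hence (F1) gives (\ref{3Mellin}).

From (\ref{3L1}) we get $\norm{A^{is}x}\leq K|h(s)|^{-1}\norm{x}$ on $D_N$. As $A^{is}$ is closed and $D_N$ is dense, $A^{is}$ is bounded, locally uniformly in $s$. The group law and the strong continuity hold on $D_N$ by (F1), and therefore on $X$.
\end{proof}

The next lemma is the key point of the paper.

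\begin{lemma}\label{3Type}
For every $\mu>\omega_0$, we have $\norm{U(s)}\lesssim e^{\mu|s|}$ on $\Rdb$.
\end{lemma}

\begin{proof}
Let $\omega$ be the larger of the growth bounds of the semigroups $(U(s))_{s\geq0}$ and $(U(-s))_{s\geq0}$. We must show that $\omega\leq\omega_0$. Suppose not, and fix $\theta$ with $\omega_0<\theta<\min\{\omega,\frac\pi2\}$.

For $|\phi|<\frac\pi2$, consider the scalar counterpart of $w_{x,y}$,
$$
v_\phi(u)=\frac1{\Gamma(a)}\,e^{a(u+i\phi)}\exp(-e^{u+i\phi}),\qquad u\in\Rdb.
$$
Euler's integral gives
\begin{equation}\label{3Scalar}
\widehat{v_\phi}(s)=h(s)e^{-\phi s}\qquad\hbox{and}\qquad\norm{v_\phi}_{L^1}=(\cos\phi)^{-a}.
\end{equation}

Let $\tau>0$. A $C_0$-semigroup with growth bound $\omega$ has spectral radius $e^{\omega\tau}$ at time $\tau$ \cite[Prop. IV.2.2]{EN}. Since $U(-\tau)=U(\tau)^{-1}$, there is $\lambda\in\sigma(U(\tau))$ with $|\lambda|=e^{\omega\tau}$ or $|\lambda|=e^{-\omega\tau}$.

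To a trigonometric polynomial $P(u)=\sum_np_ne^{-in\tau u}$ we attach the Laurent polynomial
$$
Q_P(\zeta)=\sum_np_nh(n\tau)\zeta^n.
$$
By (\ref{3Mellin}) and (\ref{3Scalar}),
\begin{equation}\label{3Test}
\langle Q_P(U(\tau))x,y\rangle=\int_\Rdb P\,w_{x,y}\qquad\hbox{and}\qquad Q_P(e^{-\phi\tau})=\int_\Rdb P\,v_\phi.
\end{equation}
The first identity and (\ref{3L1}) give $\norm{Q_P(U(\tau))}\leq K\norm{P}_\infty$. The spectral mapping theorem then yields
$$
|Q_P(\lambda)|\leq K\norm{P}_\infty.
$$
The second identity, with $\phi=0$, gives $|Q_P(1)|\leq\norm{P}_\infty\leq K\norm{P}_\infty$.

Replacing $P$ by $P(\cdot+t)$ preserves $\norm{P}_\infty$ and replaces $Q_P(\zeta)$ by $Q_P(e^{-i\tau t}\zeta)$. Consequently $|Q_P|\leq K\norm{P}_\infty$ on both circles $|\zeta|=1$ and $|\zeta|=|\lambda|$. By the maximum principle, the same bound holds on the annulus between them.

This annulus does not depend on $P$, and it contains $e^{\theta\tau}$ or $e^{-\theta\tau}$. Using (\ref{3Test}) again, we obtain
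\begin{equation}\label{3Per}
\Bigl|\int_\Rdb P\,v_\theta\Bigr|\leq K\norm{P}_\infty
\end{equation}
for all $P$, or else the same inequality with $v_{-\theta}$ for all $P$. Since $v_{-\theta}=\overline{v_\theta}$, the two alternatives are equivalent. By uniform approximation, (\ref{3Per}) holds for every continuous function $P$ of period $2\pi/\tau$, and this for every $\tau>0$.

Now let $\psi$ be continuous with compact support. For small $\tau$, apply (\ref{3Per}) to the $2\pi/\tau$-periodic function which agrees with $\psi$ on $[-\pi/\tau,\pi/\tau]$. Letting $\tau\to0$, we get $|\int\psi\,v_\theta|\leq K\norm{\psi}_\infty$ by dominated convergence. Hence
$$
(\cos\theta)^{-a}=\norm{v_\theta}_{L^1}\leq K,
$$
which contradicts $\theta>\omega_0$.
\end{proof}

It remains to pass from the imaginary powers to the full calculus. This could be deduced from \cite[Sect. 4 and Thm. 5.4]{CDMY}. We give a direct argument in the same spirit.

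\begin{proof}[Proof of Theorem \ref{3Main}]
Choose $\omega_0<\mu<\nu<\theta$. By Lemma \ref{3Type} and (F3), $A$ is sectorial of type $\mu$. Let $f\in H_0^\infty(\Sigma_\theta)$. For $u\in\Rdb$, put
$$
F(u)=f(e^u)\qquad\hbox{and}\qquad F_\pm(u)=f(e^{u\mp i\nu}).
$$
These functions decay exponentially, and a shift of contour gives
\begin{equation}\label{3Shift}
\widehat F(s)=e^{\mp\nu s}\,\widehat{F_\pm}(s).
\end{equation}
In particular $\widehat F(s)=O(e^{-\nu|s|})$. By Fourier inversion and analytic continuation, $f(z)=\frac1{2\pi}\int\widehat F(s)z^{is}\,ds$ on $\Sigma_\nu$. Insert this in the integral defining $(fg^N)(A)$, taken over $\partial\Sigma_{\nu'}$ with $\mu<\nu'<\nu$. Fubini's theorem and (F1) give
$$
f(A)x=\frac1{2\pi}\int_\Rdb\widehat F(s)U(s)x\,ds,\qquad x\in D_N.
$$

Take a nonnegative $\chi\in C_c^\infty(\Rdb)$ with $\sum_{n\in\Zdb}\chi(s-n)=1$. Define Schwartz functions $k_\pm$, independent of $f$, by
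$$
\widehat{k_\pm}(s)=\chi(s)e^{\mp\nu s}/h(s).
$$
Let $x\in D_N$ and $y\in X^*$, and put $y_n=U(n)^*y$. Then $\langle f(A)x,y\rangle=\sum_{n\in\Zdb}J_n$, where
$$
J_n=\frac1{2\pi}\int_\Rdb\chi(s)\widehat F(s+n)\langle U(s)x,y_n\rangle\,ds.
$$
In what follows, take the upper sign if $n\geq0$ and the lower sign if $n<0$. Put $G_n(u)=e^{-inu}F_\pm(u)$. By (\ref{3Shift}) and (\ref{3Mellin}),
$$
J_n=\frac{e^{-\nu|n|}}{2\pi}\int_\Rdb\widehat{G_n}(s)\,\widehat{k_\pm}(s)\,\widehat{w_{x,y_n}}(s)\,ds
=e^{-\nu|n|}\,(G_n*k_\pm*w_{x,y_n})(0).
$$
Since $\norm{G_n}_\infty\leq\norm{f}_{\infty,\Sigma_\theta}$, the estimate (\ref{3L1}) and Lemma \ref{3Type} show that
$$
|J_n|\leq e^{-\nu|n|}\norm{f}_{\infty,\Sigma_\theta}\norm{k_\pm}_{L^1}K\norm{x}\norm{y_n}
\lesssim e^{-(\nu-\mu)|n|}\norm{f}_{\infty,\Sigma_\theta}\norm{x}\norm{y}.
$$
Summing over $n$ and using the density of $D_N$, we obtain $\norm{f(A)}\lesssim\norm{f}_{\infty,\Sigma_\theta}$.
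\end{proof}

\section{Transfer to Ritt operators}

We need a version of the transfer principle \cite[Prop. 4.1]{LM1} which keeps track of the domain. The proof adapts the splitting of the Cauchy integral used there.

\begin{proposition}\label{4Transfer}
Let $\kappa>1$ and let $T$ be a bounded operator with $\sigma(T)\subset S_\kappa\cup\{1\}$. Assume that $A=I-T$ has a bounded $H^\infty(\Sigma_\theta)$ functional calculus for some $\theta<\arccos(1/\kappa)$. Then $\norm{\varphi(T)}\lesssim\norm{\varphi}_{\infty,S_\kappa}$ for all polynomials $\varphi$.
\end{proposition}

\begin{proof}
Fix $\nu\in(\theta,\arccos(1/\kappa))$ and let $\Omega=(1-S_\kappa)\cap\Sigma_\nu$. By (\ref{2Polar}), $\partial\Omega$ consists of two parts. The first, $\Gamma_1$, is the union of the segments joining $0$ to $\rho(\nu)e^{\pm i\nu}$. The second, $\Gamma_2$, is the arc $\{\rho(\phi)e^{i\phi}:|\phi|\leq\nu\}$. We orient $\partial\Omega$ positively. Since $\sigma(A)\subset\Omega\cup\{0\}$, the resolvent of $A$ is bounded on $\Gamma_2$.

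Since $1\in\overline{S_\kappa}$, we may subtract $\varphi(1)$ from $\varphi$. It then suffices to bound $\norm{p(A)}$ for polynomials $p$ with $p(0)=0$ and $\norm{p}_{\infty,\Omega}\leq1$. Apply the Dunford formula on $\Omega\cup\{|z|<\varepsilon\}$ and let $\varepsilon\to0$. By sectoriality, we get
\begin{equation}\label{4Dunford}
p(A)=\frac1{2\pi i}\int_{\Gamma_1}p(\lambda)R(\lambda,A)\,d\lambda+\frac1{2\pi i}\int_{\Gamma_2}p(\lambda)R(\lambda,A)\,d\lambda.
\end{equation}
The second term is bounded independently of $p$.

For $j=1,2$ and $z\notin\Gamma_j$, put
$$
p_j(z)=\frac1{2\pi i}\int_{\Gamma_j}\frac{p(\lambda)}{\lambda-z}\,d\lambda,
$$
so that $p=p_1+p_2$ on $\Omega$. Let $\delta=\rho(\nu)/2$. On the disc $|z|\leq\delta$ we have $|p_2(z)|\lesssim1$. Hence $|p_1(z)|\lesssim1$ for $z\in\Sigma_\theta$ with $|z|\leq\delta$, as these points lie in $\Omega$. The remaining points of $\Sigma_\theta$ are at distance at least $\delta\sin(\nu-\theta)$ from $\Gamma_1$, so $|p_1(z)|\lesssim1$ there too. Therefore the function
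$$
f(z)=p_1(z)+\frac{p_2(0)}{1+z}
$$
satisfies $\norm{f}_{\infty,\Sigma_\theta}\lesssim1$, with a constant independent of $p$.

The polynomial $p(\lambda)/\lambda$ has integral zero over $\partial\Omega$. It follows that
$$
f(z)=\frac1{2\pi i}\int_{\Gamma_1}p(\lambda)r_\lambda(z)\,d\lambda,
$$
where
$$
r_\lambda(z)=\frac1{\lambda-z}-\frac1{\lambda(1+z)}=\frac{z(1+\lambda)}{\lambda(1+z)(\lambda-z)}.
$$
For $\lambda\in\Gamma_1$ and $z\in\Sigma_\theta$ we have $|\lambda z|^{1/2}\lesssim|\lambda-z|$. Hence, with a constant $C_p$ depending on $p$,
$$
|p(\lambda)r_\lambda(z)|\leq C_p\,|\lambda|^{-\frac12}\,\frac{|z|^{\frac12}}{1+|z|}.
$$
This shows that $f\in H_0^\infty(\Sigma_\theta)$ and justifies Fubini's theorem in (\ref{2Cauchy}). We obtain
$$
\frac1{2\pi i}\int_{\Gamma_1}p(\lambda)R(\lambda,A)\,d\lambda=f(A)-p_2(0)(I+A)^{-1}.
$$
By the assumption on $A$, the first term in (\ref{4Dunford}) is therefore also bounded independently of $p$.
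\end{proof}

\begin{proof}[Proof of Theorem \ref{1Radius}]
For a finite sequence $b=(b_k)_{k\geq0}$ with $|b_k|\leq1$, consider the element
$$
\varphi_b(z)=(1-z)^a\sum_kb_kc_k(a)z^k
$$
of $W$. Choosing the arguments of the $b_k$ in (\ref{1Weak}), we see that
\begin{equation}\label{4Ka}
K_a(T)=\max\bigl\{1,\ \sup_b\norm{\varphi_b(T)}\bigr\}.
\end{equation}

Suppose first that $\norm{\varphi(T)}\leq C\norm{\varphi}_{\infty,S_\kappa}$ for polynomials, with $C\geq1$. This inequality extends to $W$. On $S_\kappa$ we have $|\varphi_b(z)|\leq|1-z|^a(1-|z|)^{-a}\leq\kappa^a$. Hence $K_a(T)\leq C\kappa^a$ for all $a>0$. Thus if $\kappa(T)$ is finite, then every $K_a(T)$ is finite, and
$$
\limsup_{a\to\infty}K_a(T)^{\frac1a}\leq\kappa(T).
$$
In view of Lemma \ref{2Kappa}, it remains to prove that
\begin{equation}\label{4Goal}
\kappa(T)\leq K_a(T)^{\frac1a},\qquad a>0.
\end{equation}
We fix $a$ such that $K=K_a(T)$ is finite, and we fix $\kappa>K^{1/a}$. Put $A=I-T$ and $M=\sup_{n\geq0}\norm{T^n}$.

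\smallskip
{\it Case 1: $A$ has dense range.} Let $\lambda\in\sigma(T)$. By (\ref{4Ka}), $|\varphi_b(\lambda)|\leq K$ for all $b$. Therefore
$$
|1-\lambda|^a\sum_{k\geq0}c_k(a)|\lambda|^k\leq K\qquad\hbox{if }\lambda\neq1.
$$
For $\lambda\neq1$, this forces $|\lambda|<1$ and $|1-\lambda|\leq K^{1/a}(1-|\lambda|)$. Hence $\sigma(T)\subset S_\kappa\cup\{1\}$.

The semigroup $T_t=e^{-tA}=e^{-t}e^{tT}$ is bounded by $M$. We expand the exponential, as is done for $a=1$ in \cite[Sect. 4]{LL}, and get
\begin{align*}
\frac1{\Gamma(a)}\int_0^\infty t^{a-1}|\langle T_tA^ax,y\rangle|\,dt
&\leq\sum_{k\geq0}\frac{|\langle T^kA^ax,y\rangle|}{\Gamma(a)\,k!}\int_0^\infty t^{k+a-1}e^{-t}\,dt\\
&=\sum_{k\geq0}c_k(a)|\langle T^kA^ax,y\rangle|\ \leq\ K\norm{x}\norm{y}.
\end{align*}
So Theorem \ref{3Main} applies. Taking $\theta$ between $\arccos(K^{-1/a})$ and $\arccos(1/\kappa)$ in Proposition \ref{4Transfer}, we obtain $\norm{\varphi(T)}\lesssim\norm{\varphi}_{\infty,S_\kappa}$ for polynomials.

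\smallskip
{\it Case 2: $A$ is arbitrary.} Let $T_0$ be the restriction of $T$ to $X_0=\overline{\Ran(A)}$. By (\ref{4Ka}), $K_a(T_0)\leq K$. The means $E_n=\frac1n\sum_{k=0}^{n-1}T^k$ satisfy $\norm{E_n}\leq M$ and $\norm{AE_n}\leq2M/n$. Moreover $I-E_n$ is the product of $A$ and a polynomial in $T$. It follows that $E_nx\to0$ for $x\in X_0$, and that $I-T_0$ has dense range in $X_0$. Thus Case 1 applies to $T_0$.

If $\varphi$ is a polynomial with $\varphi(1)=0$, then
$$
\varphi(T)x=\lim_n\varphi(T_0)(x-E_nx),\qquad x\in X.
$$
Hence $\norm{\varphi(T)}\leq(1+M)\norm{\varphi(T_0)}\lesssim\norm{\varphi}_{\infty,S_\kappa}$. Adding constants gives the estimate for all polynomials. This proves (\ref{4Goal}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{1Unc}]
Taking $b_1=\dots=b_n=1$ and $b_k=0$ for $k>n$ shows that $\norm{T^n-I}\leq K$. So $T$ is power bounded, and $K_1(T)\leq K$ by (\ref{4Ka}). Theorem \ref{1Radius} gives $\kappa(T)\leq K$, and Lemma \ref{2Kappa} concludes. Optimality is shown in Section 6.a.
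\end{proof}

\section{Square functions}

We now deduce Theorem \ref{1Main}. For finite families $(x_k)$ in $X$ and $(y_k)$ in $X^*$, we have
\begin{equation}\label{5Dual}
\sum_k|\langle x_k,y_k\rangle|\leq\Bigl(\Edb\Bignorm{\sum_k\eta_kx_k}^2\Bigr)^{\frac12}\Bigl(\Edb\Bignorm{\sum_k\eta_ky_k}^2\Bigr)^{\frac12}.
\end{equation}
Indeed, the left-hand side equals $\Edb\langle\sum_kb_k\eta_kx_k,\sum_k\overline{\eta_k}\,y_k\rangle$ for suitable unimodular $b_k$. Both $(b_k\eta_k)$ and $(\overline{\eta_k})$ are distributed as $(\eta_k)$. Recall also that deleting terms does not increase these averages.

\begin{proof}[Proof of Theorem \ref{1Main}]
(1) Put $d_j=j^{\frac12}T^{j-1}(I-T)$ for $j\geq1$. We have $c_k(2)=k+1$. According as $k=2j-2$ or $k=2j-1$, the operator $(k+1)T^k(I-T)^2$ equals
$$
\frac{2j-1}{j}\,d_jd_j\qquad\hbox{or}\qquad\frac{2j}{\sqrt{j(j+1)}}\,d_jd_{j+1}.
$$
Both coefficients are at most $2$. Hence (\ref{5Dual}) gives
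\begin{align}\label{5K2}
\sum_{k\geq0}(k+1)|\langle T^k(I-T)^2x,y\rangle|
&\leq2\sum_{j\geq1}\bigl(|\langle d_jx,d_j^*y\rangle|+|\langle d_{j+1}x,d_j^*y\rangle|\bigr)\\
&\leq4CC_*\norm{x}\norm{y}.\notag
\end{align}

We check that $T$ is power bounded. Since $\norm{d_j}\leq C$, we have $T^n(I-T)\to0$. Therefore $T^n(I-T)=\sum_{k\geq n}T^k(I-T)^2$. Summing over $n$ and using (\ref{5K2}), we get
$$
\sum_{n\geq0}|\langle T^n(I-T)x,y\rangle|\leq4CC_*\norm{x}\norm{y}.
$$
In particular $\norm{I-T^n}\leq4CC_*$ for all $n$.

Now Theorem \ref{1Radius} and (\ref{5K2}) yield
$$
\kappa(T)\leq K_2(T)^{\frac12}\leq\max\{1,2\sqrt{CC_*}\}.
$$
We conclude by Lemma \ref{2Kappa}. Optimality is shown in Section 6.a.

\smallskip
(2) By (\ref{5Dual}),
$$
\sum_{j\geq1}j^{a+b-1}|\langle T^{2j-2}(I-T)^{a+b}x,y\rangle|\leq\norm{x}_{T,a}\norm{y}_{T^*,b}.
$$
Apply this to $x$ and to $Tx$, and recall that $c_k(a+b)\approx(k+1)^{a+b-1}$. We obtain $K_{a+b}(T)<\infty$, and Theorem \ref{1Radius} gives the calculus.

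For the converse we use \cite[Thm. 6.4]{LM1}. It asserts that if $X$ has finite cotype and $T$ has a bounded $H^\infty(B_\gamma)$ functional calculus, then for some $\nu<\frac\pi2$,
$$
\Edb\Bignorm{\sum_k\eta_k\varphi_k(T)x}^2\lesssim\norm{x}^2\sup_{z\in B_\nu}\sum_k|\varphi_k(z)|^2.
$$
Here $(\varphi_k)$ is any finite family of bounded holomorphic functions on $B_\nu$ which are $O(|1-z|^\delta)$ for some $\delta>0$. For $\varphi_k(z)=k^{a-\frac12}z^{k-1}(1-z)^a$ we have
$$
\sum_k|\varphi_k(z)|^2\lesssim|1-z|^{2a}(1-|z|^2)^{-2a},
$$
which is bounded on $B_\nu$ by Lemma \ref{2Geom}. Hence $\norm{x}_{T,a}\lesssim\norm{x}$. Since $T^*$ also satisfies (\ref{1Calc}), the same argument applies on $X^*$.
\end{proof}

\begin{remark}\label{5Rem}
The proof of (1) uses only (\ref{5Dual}), the possibility of deleting terms, and the fact that a single term has its own norm as square function. On $L^p(\Omega)$, $1<p<\infty$, the norms $\norm{(\sum_k|x_k|^2)^{1/2}}_{L^p}$ have these properties. So Theorem \ref{1Main} (1) holds there verbatim when $C$ and $C_*$ are the constants for the square functions (\ref{1SFLp}).

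For the same reason, (1) and the direct part of (2) remain true with normalized complex Gaussian variables. They also remain true if the square function of $T^*$ is measured in the smaller norm obtained by trace duality, as in \cite{HH,Haak}.
\end{remark}

\section{Examples and applications}

We first show that the angles found above cannot be improved, and then turn to noncommutative $L^p$-spaces and semigroups.

\bigskip\noindent
{\it 6.a. Optimality.}
Let $T$ be the diagonal operator on $\ell^2$ with entries $\lambda_n=1-r_ne^{i\phi_n}$, where $|\lambda_n|<1$ and $r_n\to0$. If $T$ satisfies (\ref{1Calc}), then $\sigma(T)\subset\overline{B_\gamma}$, so $\gamma\geq|\phi_n|$ for all $n$.

Given $C>\frac12$, choose the $\lambda_n$ on the curve $|1-\lambda|=C(1-|\lambda|^2)$. This means that $2\cos\phi_n=C^{-1}+r_n$. Then
$$
\norm{x}_{T,1}^2=\sum_n\frac{|1-\lambda_n|^2}{(1-|\lambda_n|^2)^2}\,|x_n|^2=C^2\norm{x}^2,
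$$
and likewise for $T^*$. Since $\cos\phi_n\to1/(2C)$, the estimate (\ref{1Calc}) fails whenever $2C\cos\gamma>1$. Thus the angle in Theorem \ref{1Main} (1) is optimal for each value of $CC_*>\frac14$.

Given $K>1$, choose instead the $\lambda_n$ on $\partial S_K$. Then $K_1(T)=K$, and $\cos\phi_n\to1/K$ by (\ref{2Polar}). This shows that the angle in Corollary \ref{1Unc} is optimal. For Theorem \ref{3Main}, take $A=e^{i\omega_0}$ on $X=\Cdb$ and use (\ref{3Scalar}).

Power boundedness cannot be dropped from Theorem \ref{1Radius} in general: if $(I-T)^2=0$ and $T\neq I$, then $K_2(T)=1$. Neither of the two estimates in Theorem \ref{1Main} can be dropped, by \cite[Prop. 8.2]{LM1}.

\bigskip\noindent
{\it 6.b. Noncommutative $L^p$-spaces.}
Let $\mathcal M$ be a semifinite von Neumann algebra and let $1<p<\infty$. The next statement answers the question in \cite[Rem. 5.5]{LM1}. It also shows that the $R$-Ritt hypothesis can be deleted from \cite[Cor. 8.4]{LM1}, where the square functions are written in terms of rows and columns.

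\begin{corollary}\label{6NC}
For a bounded operator $T$ on $L^p(\mathcal M)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ has a bounded $H^\infty(B_\gamma)$ functional calculus for some $\gamma\in(0,\frac\pi2)$.
\item[(ii)] $T$ satisfies the unconditional Ritt condition.
\item[(iii)] $\norm{x}_{T,1}\lesssim\norm{x}$ on $L^p(\mathcal M)$ and $\norm{y}_{T^*,1}\lesssim\norm{y}$ on its dual.
\end{enumerate}
These conditions imply that $T$ is $R$-Ritt. The same holds on every UMD space.
\end{corollary}

\begin{proof}
The space $L^p(\mathcal M)$ is UMD. A UMD space and its dual have finite cotype. Each of the three conditions implies power boundedness, so they are equivalent by Theorems \ref{1Main} and \ref{1Radius}. UMD spaces have property $(\Delta)$ of \cite{KW}, and on a space with that property, (i) implies that $T$ is $R$-Ritt \cite[Prop. 7.4]{LM1}.
\end{proof}

\bigskip\noindent
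{\it 6.c. Analytic semigroups.}
Let $-A$ generate a bounded analytic semigroup $(T_t)$ on a reflexive space $X$. For $a>0$, let $\norm{x}_{A,a}$ be the norm of $t\mapsto t^aA^aT_tx$ in the space $\gamma(\Rdb_+,\frac{dt}t;X)$ of \cite[Chapter 9]{HNVW}. On $L^p(\Omega)$ this is equivalent to the Littlewood--Paley--Stein square function. On $L^p(\mathcal M)$ it is equivalent to the corresponding square function of \cite{JLX}, by the noncommutative Khintchine inequalities.

\begin{corollary}\label{6Semi}
Let $a,b>0$. If $\norm{x}_{A,a}\lesssim\norm{x}$ on $X$ and $\norm{y}_{A^*,b}\lesssim\norm{y}$ on $X^*$, then $A$ has a bounded $H^\infty(\Sigma_\theta)$ functional calculus for some $\theta<\frac\pi2$.
\end{corollary}

\begin{proof}
The continuous analogue of (\ref{5Dual}) is the inequality
$$
\int_0^\infty|\langle u(t),v(t)\rangle|\,\frac{dt}t\lesssim\norm{u}_{\gamma(\Rdb_+,\frac{dt}t;X)}\norm{v}_{\gamma(\Rdb_+,\frac{dt}t;X^*)},
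$$
see \cite[Sect. 9.2]{HNVW}. It gives
$$
\int_0^\infty t^{a+b-1}|\langle A^{a+b}T_{2t}x,y\rangle|\,dt\lesssim\norm{x}\norm{y}.
$$
After a change of variable, this is (\ref{3Weak}) with $a+b$ in place of $a$. By reflexivity, $X={\rm Ker}(A)\oplus\overline{\Ran(A)}$. The operators (\ref{2Cauchy}) vanish on the first summand, and Theorem \ref{3Main} applies on the second.
\end{proof}

For $X=L^p(\Omega)$ and $a=b=\frac12$, this is the main result of \cite{LM2}. For $X=L^p(\mathcal M)$, it answers the question at the end of that paper.

\begin{thebibliography}{99}

\bibitem{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, {\it Banach space operators with a bounded $H^\infty$ functional calculus}, J. Austral. Math. Soc. Ser. A 60 (1996), 51--89.

\bibitem{EN} K.-J. Engel and R. Nagel, {\it One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem{Haak} B. H. Haak, {\it Remarks on Ritt operators, their $H^\infty$ functional calculus and associated square function estimates}, arXiv:2303.03022.

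\bibitem{HH} B. H. Haak and M. Haase, {\it Square function estimates and functional calculi}, arXiv:1311.0453.

\bibitem{Ha} M. Haase, {\it The functional calculus for sectorial operators}, Birkh\"auser, 2006.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, {\it Analysis in Banach spaces, Vol. II}, Springer, 2017.

\bibitem{JLX} M. Junge, C. Le Merdy and Q. Xu, {\it $H^\infty$ functional calculus and square functions on noncommutative $L^p$-spaces}, Ast\'erisque 305 (2006).

\bibitem{K} N. J. Kalton, {\it A remark on sectorial operators with an $H^\infty$-calculus}, Contemp. Math. 321 (2003), 91--99.

\bibitem{KP} N. J. Kalton and P. Portal, {\it Remarks on $\ell_1$ and $\ell_\infty$-maximal regularity for power-bounded operators}, J. Aust. Math. Soc. 84 (2008), 345--365.

\bibitem{KW} N. J. Kalton and L. Weis, {\it The $H^\infty$-calculus and sums of closed operators}, Math. Ann. 321 (2001), 319--345.

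\bibitem{LL} F. Lancien and C. Le Merdy, {\it On functional calculus properties of Ritt operators}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 1239--1250; arXiv:1301.4875.

\bibitem{LM1} C. Le Merdy, {\it $H^\infty$ functional calculus and square function estimates for Ritt operators}, Rev. Mat. Iberoam. 30 (2014), 1149--1190; arXiv:1202.0768.

\bibitem{LM2} C. Le Merdy, {\it A sharp equivalence between $H^\infty$ functional calculus and square function estimates}, J. Evol. Equ. 12 (2012), 789--800; arXiv:1111.3719.

\bibitem{PS} J. Pr\"uss and H. Sohr, {\it On operators with bounded imaginary powers in Banach spaces}, Math. Z. 203 (1990), 429--452.

\bibitem{S} E. M. Stein, {\it Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
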